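\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dcon}{\delta^{\mathrm{con}}_{r,\ell,d}}

\begin{document}
\title[Nonlinear Hamiltonian cycles in Dirac hypergraphs]{Sharp thresholds for nonlinear Hamiltonian cycles in Dirac hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C80; Secondary 05C65, 05C45}

\begin{abstract}
Fix integers $r>\ell>1$, and let $H$ be an $r$-uniform hypergraph on $n$ vertices whose minimum codegree exceeds the Dirac threshold for Hamiltonian $\ell$-cycles by $\Omega(n)$. We show that the appearance of a Hamiltonian $\ell$-cycle in a binomial random subhypergraph of $H$ has a sharp threshold, located at the density at which the expected number of such cycles is one. Narayanan and Schacht proved this for complete $H$; for general $H$, only the order of magnitude of the threshold was known. When $H$ has very large minimum vertex degree, we show that any diverging expectation suffices, extending a result of Chin. We also show that this stronger statement is false for Dirac hypergraphs in general.
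\end{abstract}

\maketitle

\section{Introduction}
Two classical reasons for a graph to be Hamiltonian are that it has large minimum degree, as in Dirac's theorem~\cite{dirac}, and that it is random and not too sparse, as in the work of P\'osa~\cite{posa}. Krivelevich, Lee and Sudakov~\cite{kls} combined the two: a Dirac graph typically stays Hamiltonian when its edges are retained at random with probability $C\log n/n$. Analogous results for $r$-uniform hypergraphs (or \emph{$r$-graphs}) have since been found, but they do not identify the constant factor in the threshold. Here we determine the threshold asymptotically, for every nonlinear cycle and every host above the corresponding Dirac threshold.

Let $r>\ell\ge1$ and $s=r-\ell$. An \emph{$\ell$-cycle} is an $r$-graph whose vertices can be arranged cyclically so that the edges are intervals of length $r$, each starting $s$ places after the previous one; \emph{$\ell$-paths} are defined in the same way from a linear arrangement. The cycle is \emph{nonlinear} if $\ell>1$, and it is \emph{Hamiltonian} in an $n$-vertex $r$-graph $H$ if it is a spanning subgraph of $H$. In that case it has $n/s$ edges, so we always assume that $s\mid n$.

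Write $\delta_d(H)$ for the least number of edges of $H$ containing a set of $d$ vertices, and put
\[
\delta_{r,\ell}=\begin{cases}1/2&\text{if }s\mid r,\\ 1/(s\lceil r/s\rceil)&\text{otherwise.}\end{cases}
\]
By theorems of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs} and of K\"uhn, Mycroft and Osthus~\cite{kmo}, the least codegree $\delta_{r-1}(H)$ that forces a Hamiltonian $\ell$-cycle is $(\delta_{r,\ell}+o(1))n$.

Let $H_p$ be obtained from $H$ by retaining each edge independently with probability $p$. If $H$ has $\Psi(H)$ Hamiltonian $\ell$-cycles, we set
\[ p_H=\Psi(H)^{-s/n}, \]
so that the expected number of them in $H_p$ is $(p/p_H)^{n/s}$. Our main result says that this first moment calculation always locates the threshold.

\begin{theorem}\label{main}
Fix integers $r>\ell>1$ and reals $\gamma,\eps>0$. If $H=H(n)$ is an $r$-graph on $n$ vertices with $\delta_{r-1}(H)\ge(\delta_{r,\ell}+\gamma)n$, then as $n\to\infty$,
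\[
\Prob(H_p\text{ contains a Hamiltonian $\ell$-cycle})\to
\begin{cases}1&\text{if }p>(1+\eps)p_H,\\ 0&\text{if }p<(1-\eps)p_H.\end{cases}
\]
\end{theorem}

For complete $H$ we have $p_H\sim p^*=\lambda(\eu/n)^s$, where $\lambda=t!(s-t)!$ and $t\in\{1,\dots,s\}$ is congruent to $r$ modulo $s$. In this case Theorem~\ref{main} is the main result of Narayanan and Schacht~\cite{ns}, which built on work of Dudek and Frieze~\cite{df}. For general $H$, the closest earlier results are those of Kelly, M\"uyesser and Pokrovskiy~\cite{kmp} and of Joos, Lang and Sanhueza-Matamala~\cite{jls}, who proved the $1$-statement when $pn^s\to\infty$. Our proof works under the more general $d$-degree hypothesis of~\cite{kmp}; see~\eqref{degree} below.

If $\delta_{r-1}(H)\ge\delta n$ for a fixed $\delta>1/2$, then $H$ has at least $(\delta-o(1))^{n/s}$ times as many Hamiltonian $\ell$-cycles as the complete $r$-graph. This was shown by Ferber, Hardiman and Mond~\cite{fhm} for $\ell<r-1$, and by Joos and Xie~\cite{jx} for $\ell=r-1$. Theorem~\ref{main} therefore has the following explicit consequence.

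\begin{corollary}
Fix $r>\ell>1$, $\delta>1/2$ and $\eps>0$. If $\delta_{r-1}(H)\ge\delta n$ and $p>(1+\eps)p^*/\delta$, then $H_p$ contains a Hamiltonian $\ell$-cycle with high probability.
\end{corollary}

The factor $1/\delta$ is best possible, as one sees by taking $H$ to be random with density slightly above $\delta$.

Narayanan and Schacht also conjectured that, for complete $H$, a Hamiltonian $\ell$-cycle appears as soon as the expected number of them diverges. Chin~\cite{chin} proved this and found the limiting distribution of the number of cycles. (For the linear case, which behaves differently, see Frieze and P\'erez-Gim\'enez~\cite{fp} and Le\'on and Liu~\cite{ll}.) We extend Chin's threshold result to all sufficiently dense hosts.

\begin{theorem}\label{exact}
For all $r>\ell>1$, there is $\gamma>0$ with the following property. If $\delta_1(H)\ge(1-\gamma)\binom{n-1}{r-1}$, then $H_p$ contains a Hamiltonian $\ell$-cycle with high probability if and only if $\Psi(H)p^{n/s}\to\infty$.
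\end{theorem}

One would hope for the conclusion of Theorem~\ref{exact} under the hypothesis of Theorem~\ref{main}. This is false. In fact, there is no absolute constant $c>0$ such that $\eps$ may be replaced by $n^{-c}$ in Theorem~\ref{main}.

\begin{theorem}\label{counter}
Let $(r,\ell)=(5,3)$. For every $c\in(0,1)$, there are $\gamma>0$ and, for all large even $n$, an $n$-vertex $5$-graph $H$ with $\delta_4(H)\ge(\delta_{5,3}+\gamma)n$ such that for $p=(1+n^{-c})p_H$, with high probability $H_p$ contains no Hamiltonian $3$-cycle.
\end{theorem}

There are two obstacles to proving Theorem~\ref{main}. The first is that we have no usable description of the Hamiltonian $\ell$-cycles of $H$, or even of their number. We get around this by cutting the cycles into pieces and reassembling them into a random cycle that is as well spread as the value of $p_H$ allows. The second is that the second moment only gives probability bounded away from zero. For complete hosts, this gap is closed in~\cite{ns} using Friedgut's theorem~\cite{friedgut} and in~\cite{chin} by small subgraph conditioning, and both arguments use the symmetry of the host. We instead prove a criterion (Lemma~\ref{criterion}) that applies to arbitrary set systems.

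Section~\ref{prelim} contains the auxiliary results that we need. We prove Theorem~\ref{main} in Section~\ref{proof}, and Theorems~\ref{exact} and~\ref{counter} in Section~\ref{window}. Section~\ref{conc} discusses what remains open.

\section{Preliminaries}\label{prelim}
We identify hypergraphs with their edge sets, and write $(x)_h=x(x-1)\cdots(x-h+1)$ and $\log_+x=\max\{\log x,0\}$.

We start with Hamiltonian connectivity. Following~\cite{kmp}, let $\dcon$ be the infimum of those $\delta$ for which the following holds for all large $n\equiv\ell\pmod s$: in every $n$-vertex $r$-graph $H$ with $\delta_d(H)\ge\delta\binom{n-d}{r-d}$, any two disjoint $\ell$-sets form the first $\ell$ and the last $\ell$ vertices of some Hamiltonian $\ell$-path. The next fact is due to Montgomery and Pavez-Sign\'e~\cite[Lemma~2.6]{mps}; see~\cite[Proposition~1.7]{kmp} for this formulation and for other values of $d$.

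\begin{proposition}\label{con}
For all $r>\ell\ge1$, we have $\delta^{\mathrm{con}}_{r,\ell,r-1}=\delta_{r,\ell}$. \qed
\end{proposition}

We shall need to prescribe the order of the vertices in the two ends.

\begin{proposition}\label{ordered}
Fix $\gamma>0$, let $n\equiv\ell\pmod s$ be large, and let $H$ be an $n$-vertex $r$-graph with $\delta_d(H)\ge(\dcon+\gamma)\binom{n-d}{r-d}$. For any disjoint ordered $\ell$-tuples $A$ and $B$, some Hamiltonian $\ell$-path of $H$ begins with $A$ and ends with $B$.
\end{proposition}
\begin{proof}
For a vertex set $e$, form $e^*$ by replacing $e\cap A$ with the last $|e\cap A|$ vertices of $A$, and $e\cap B$ with the first $|e\cap B|$ vertices of $B$. The $r$-graph $H'=\{e:e^*\in H\}$ has $\delta_d(H')\ge\delta_d(H)-O(n^{r-d-1})$, so it has a Hamiltonian $\ell$-path from the set $A$ to the set $B$. Putting its ends in the prescribed order turns each edge $e$ into $e^*$.
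\end{proof}

The following is a standard consequence of Azuma's inequality.

\begin{proposition}\label{azuma}
Let $W$ be a uniformly random $h$-subset of a finite set, and suppose that exchanging one element of $W$ changes $f(W)$ by at most $\Delta$. Then for all $x>0$,
\[\Prob(f(W)\le\E[f(W)]-x)\le\exp(-x^2/(2h\Delta^2)).\eqno\qed\]
\end{proposition}

Next, let $\pi\colon X\to Y$ be a uniformly random bijection between disjoint sets. A \emph{pattern} is a nonempty partial injection from $X$ to $Y$, and $\pi$ \emph{matches} a pattern if it extends it. We use the local lemma of Lu and Sz\'ekely~\cite{ls}, together with the familiar bound on the conditioned distribution (compare~\cite{hss}).

\begin{proposition}\label{lll}
Let $\mathcal B$ be a family of patterns of size at most $k$. Suppose that for each point of $X\cup Y$, the expected number of matched members of $\mathcal B$ involving that point is at most $\zeta\le1/(12k)$. Let $\mathcal A$ be the event that $\pi$ matches no member of $\mathcal B$. Then $\Prob(\mathcal A)\ge\eu^{-4\zeta|X|}$, and every pattern $\varphi$ of size $h$ satisfies
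\[\Prob(\pi\text{ matches }\varphi\mid\mathcal A)\le\eu^{8\zeta h}/(|X|)_h.\]
\end{proposition}
\begin{proof}
By~\cite[Theorem~1]{ls}, conditioning on avoiding patterns that share no point with a given pattern does not increase the probability of matching it. For $B\in\mathcal B$, let $x_B$ be twice the probability of matching $B$. The product of $1-x_{B'}$ over the $B'$ sharing a point with $B$ is at least $\eu^{-8k\zeta}\ge1/2$, so the lopsided local lemma applies. It shows that for each $\mathcal B'\subset\mathcal B$, conditionally on avoiding $\mathcal B\setminus\mathcal B'$, we avoid $\mathcal B'$ with probability at least $\prod_{B\in\mathcal B'}(1-x_B)\ge\exp(-2\sum_{B\in\mathcal B'}x_B)$. Take $\mathcal B'=\mathcal B$ for the first assertion. For the second, let $\mathcal B'$ consist of the members sharing a point with $\varphi$.
\end{proof}

For independent Bernoulli variables $\xi_e$ with mean $q\le1/2$, put $\chi_e=(\xi_e-q)/\sqrt{q(1-q)}$ and $\chi_F=\prod_{e\in F}\chi_e$. We need a crude form of the hypercontractive inequality of Keevash, Lifshitz, Long and Minzer~\cite{kllm}.

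\begin{proposition}\label{fourth}
If $f=\sum_{|F|\le j}\hat f(F)\chi_F$, then
\[\E[f^4]\le36^j\sum_Sq^{-|S|}\Big(\sum_{F\supset S}\hat f(F)^2\Big)^2.\]
\end{proposition}
\begin{proof}
We have $\chi_e^2=1+\kappa\chi_e$ with $\kappa^2\le1/q$. Hence the coefficient of $\chi_U$ in $f^2$ is the sum, over the at most $9^j$ partitions $U=A\cup B\cup S$, of
\[\kappa^{|S|}\sum_{W\cap U=\emptyset}\hat f(A\cup S\cup W)\hat f(B\cup S\cup W).\]
Square this, apply the Cauchy--Schwarz inequality to both sums, and add over $U$. The bound follows, since each $F\supset S$ of size at most $j$ splits as $A\cup S\cup W$ in at most $2^j$ ways.
\end{proof}

Our last tool is a version of the standard pigeonhole argument for passing to a regular subtree.

\begin{proposition}\label{tree}
Let $S\subset Y_1\times\dots\times Y_w$ have density at least $\eu^{-\Gamma}$, and let $0<\kappa<1$. There are a nonempty $S'\subset S$ and reals $y_1,\dots,y_w\ge0$ with
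\[(1-\kappa)\sum_iy_i\le\Gamma+w\log(1/\kappa)\]
such that, for each $i$, every prefix of length $i-1$ of a member of $S'$ extends in exactly $\eu^{-y_i}|Y_i|$ ways to such a prefix of length $i$.
\end{proposition}
\begin{proof}
We use induction on $w$, the case $w=0$ being trivial. Let $D=|Y_w|$, and let $S_h$ be the set of sequences of length $w-1$ with at least $h$ extensions in $S$. Since $\sum_{h=1}^D|S_h|=|S|$ and $\sum_{h=1}^D\kappa h^{\kappa-1}D^{-\kappa}\le1$, some $h$ satisfies $|S_h|\ge\kappa(D/h)^{1-\kappa}|S|/D$. With $y_w=\log(D/h)$, the density of $S_h$ is at least $\kappa\exp((1-\kappa)y_w-\Gamma)$. Apply the induction hypothesis to $S_h$, and keep exactly $h$ extensions of each surviving sequence.
\end{proof}

\section{Proof of the main result}\label{proof}
From now on, $r>\ell>1$ are fixed, $s$, $t$ and $\lambda$ are as in the introduction, $n$ is a large multiple of $s$, and $m=n/s$. Implied constants may depend on any fixed parameter. The host $H$ has vertex set $V$.

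We call the elements of $\Z_n$ \emph{positions}, and put $E_i=\{is+1,\dots,is+r\}$ for $i\in\Z_m$. A bijection $\sigma\colon\Z_n\to V$ determines the $\ell$-cycle $C_\sigma=\{\sigma(E_i):i\in\Z_m\}$. Let $S(H)$ be the set of those $\sigma$ with $C_\sigma\subset H$, and let $N=|S(H)|$.

As in~\cite{ns}, split each \emph{block} $\{is+1,\dots,is+s\}$ into two \emph{subblocks}, formed by its first $t$ and last $s-t$ positions. Two positions lie in the same sets $E_i$ precisely when they share a subblock, and two of the $E_i$ meet in exactly $\ell$ positions precisely when they are consecutive. So an $\ell$-cycle has $2m\lambda^m$ automorphisms, and
\begin{equation}\label{pH}
\Psi(H)=N/(2m\lambda^m),\qquad p_H=(2m)^{1/m}\lambda N^{-s/n}.
\end{equation}

We begin with the general criterion. Its proof follows the logarithm of a weighted count as the density decreases, in the spirit of Johansson, Kahn and Vu~\cite{jkv}. Controlling such a logarithm by the overlap of two samples is a familiar idea from the study of directed polymers; see, for example,~\cite{ch}.

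\begin{lemma}\label{criterion}
For each $n$, let $\nu$ be a probability measure on the $m$-subsets of a finite set $\Omega$. Let $J$ be the size of the intersection of two independent samples from $\nu$, and let $\nu[F]$ be the probability that a sample contains $F$. Suppose that $p\to0$, that $b\to\infty$, and that there are constants $\theta>1$ and $K$ such that
\begin{enumerate}
\item[(i)] $\sum_{F\subset C,\,|F|\le b}\nu[F](\theta/p)^{|F|}\le K$ for every $C$ in the support of $\nu$;
\item[(ii)] $\max_{1\le|F|\le j}\nu[F]p^{-|F|}\to0$ for every fixed $j$;
\item[(iii)] $\E[p^{-J}\one_{J>b}]\to0$.
\end{enumerate}
Then with high probability, the binomial random subset $\Omega_p$ contains a member of the support of $\nu$.
\end{lemma}
\begin{proof}
Fix a small $\eta>0$ and let $U=\log\log(1/\eta)$. For $0\le u\le U$, put $q=p\eu^u$, which is at most $1/2$ for large $n$, and let $G=\Omega_q$. Define
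\[Z=q^{-m}\sum_{C\subset G}\nu(C),\qquad Z_e=q^{-m}\sum_{e\in C\subset G}\nu(C),\qquad y_e=\frac{Z_e}{Z+\eta},\]
and let $\Phi(u)=2-\E[\log(Z+\eta)]$. As $\E[Z]=1$ and $\log_+(Z+\eta)\le Z$, we have
\begin{equation}\label{Philow}
\Phi(u)\ge1+\E\Big[\log_+\frac1{Z+\eta}\Big].
\end{equation}
Writing $D(u)=\E[Jq^{-J}\one_{J>b}]$, we see from (i) and (iii) that
\begin{equation}\label{overlap}
\E[(\theta/p)^J\one_{J\le b}]\le K\qquad\text{and}\qquad\int_0^UD(u)\,du\le\E[p^{-J}\one_{J>b}]=o(1).
\end{equation}

We now differentiate $\Phi$. By Russo's formula, any smooth $f(q,G)$ satisfies
\[\frac{d}{du}\E[f]=\E\Big[q\frac{\partial f}{\partial q}+\sum_{e\in G}\big(f(q,G)-f(q,G\setminus\{e\})\big)\Big].\]
Since $\sum_eZ_e=mZ$, this gives $-\Phi'(u)=\E\sum_e(-\log(1-y_e)-y_e)$. If $y_e\le1/2$, then the summand is at most $y_e^2$. Otherwise $Z_e>\eta/2$, and the summand is at most $\log(1+Z_e/\eta)\le2Z_e^2/\eta^2$. Hence
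\begin{equation}\label{drift}
-\Phi'(u)\le\E\sum_ey_e^2+2\eta^{-2}\,\E\sum_eZ_e^2\one_{Z_e>\eta/2}.
\end{equation}
We treat the two terms in turn.

\begin{claim}\label{small}
We have $\displaystyle\E\sum_ey_e^2\le\frac{(K+2)\Phi(u)}{u+\log\theta}+\eta^{-2}D(u)$.
\end{claim}
\begin{proof}
Give each pair $C,C'\subset G$ the weight $\nu(C)\nu(C')q^{-2m}(Z+\eta)^{-2}$. The weights add up to at most $1$, and $\sum_ey_e^2$ is the weighted sum of $|C\cap C'|$. The pairs with $|C\cap C'|>b$ contribute at most $\eta^{-2}D(u)$ in expectation. Let $R$ be the contribution of the other pairs, and let
\[W=q^{-2m}\sum_{C,C'\subset G,\ |C\cap C'|\le b}\nu(C)\nu(C')(\theta\eu^u)^{|C\cap C'|}.\]
Placing the missing weight on intersection size $0$ and applying Jensen's inequality, we get
\[R\log(\theta\eu^u)\le\log\Big(1+\frac{W}{(Z+\eta)^2}\Big)\le W+2\log_+\frac1{Z+\eta}.\]
Now $\E[W]=\E[(\theta/p)^J\one_{J\le b}]\le K$, so the claim follows from~\eqref{Philow}.
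\end{proof}

\begin{claim}\label{big}
We have $\displaystyle\int_0^U\E\sum_eZ_e^2\one_{Z_e>\eta/2}\,du=o(1)$.
\end{claim}
\begin{proof}
Let $\xi_e$ be the indicator of $e\in G$, and let $z=(1-q)/q$, so that $\xi_e/q=1+\sqrt z\chi_e$. Then $Z_e=\xi_ef_e$, where
\[f_e=q^{-1}\sum_{F\ni e}\nu[F]z^{(|F|-1)/2}\chi_{F\setminus\{e\}}\]
is independent of $\xi_e$. Fix $j$ and write $f_e=g_e+h_e$, where $g_e$ collects the terms with $|F|\le j$. According to which of $|g_e|$ and $|h_e|$ is larger, we see that $f_e^2\one_{f_e>\eta/2}\le4h_e^2+64\eta^{-2}g_e^4$.

For $h_e$, orthogonality and the fact that $\nu[F]^2$ is the probability that two independent samples both contain $F$ give
\[\sum_eq\,\E[h_e^2]=\frac1{1-q}\sum_{|F|>j}|F|\nu[F]^2z^{|F|}\le2\,\E[Jq^{-J}\one_{J>j}]\le2K\max_{i>j}i\theta^{-i}+2D(u).\]

For $g_e$, put $A(S)=\sum_{F\supset S,\,|F|\le j}\nu[F]^2q^{-|F|}$. For large $n$ we have $j\le b$, so (i) gives
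\[A(S)=\sum_{C\supset S}\nu(C)\sum_{S\subset F\subset C,\ |F|\le j}\nu[F]q^{-|F|}\le K\nu[S],\]
and in particular $\sum_SA(S)\le2^jA(\emptyset)\le2^jK$. The square of the coefficient of $\chi_{F\setminus\{e\}}$ in $g_e$ is at most $\nu[F]^2q^{-|F|-1}$, so Proposition~\ref{fourth} yields
\[\sum_eq\,\E[g_e^4]\le j36^j\sum_{1\le|S|\le j}q^{-|S|}A(S)^2\le j72^jK^2\max_{1\le|S|\le j}\nu[S]p^{-|S|}.\]
This is $o(1)$ uniformly in $u$, by (ii). Integrate using~\eqref{overlap}, let $n\to\infty$, and then let $j\to\infty$.
\end{proof}

Multiplying~\eqref{drift} by $(1+u/\log\theta)^{K+2}$ and integrating, we deduce from the two claims that
\[\Phi(0)\le(1+U/\log\theta)^{K+2}(\Phi(U)+o(1)).\]
At $u=U$, the variance of $Z$ is $\E[q^{-J}]-1\le K\eu^{-U}+o(1)$. Chebyshev's inequality and the choice of $U$ then give
\[\Phi(U)\le3+\Prob(Z<1/2)\log(1/\eta)\le3+4K+o(1).\]
Finally, at $u=0$ we have $\Prob(Z=0)\log(1/\eta)\le\Phi(0)$ by~\eqref{Philow}. Therefore
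\[\limsup_{n\to\infty}\Prob(Z=0)\le\frac{(3+4K)(1+U/\log\theta)^{K+2}}{\log(1/\eta)},\]
and the right-hand side tends to $0$ with $\eta$.
\end{proof}

To apply Lemma~\ref{criterion} to cycles, we need to understand their subgraphs; the analysis here is close to that in~\cite{df,ns}. Let $C$ be a Hamiltonian $\ell$-cycle and let $F\subset C$ be nonempty. The maximal sets of consecutive edges of $C$ that lie in $F$ are its \emph{runs}, and those that lie outside $F$ are its \emph{gaps}. We regard $F=C$ as a single run with no gaps. A gap of $g$ edges is \emph{wide} if $sg\ge\ell$; the edges on the two sides of any other gap intersect.

Let $a$ be the number of runs and $c$ the number of wide gaps. The number of vertices covered by $F$ is $v(F)=s|F|+\sum\min\{\ell,sg\}$, where the sum is over the gaps. Since $\ell\ge2$, for $F\ne C$ we have
\begin{equation}\label{vF}
s|F|+a+c\le v(F)\le s|F|+\ell a.
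\end{equation}
An \emph{embedding} of $F$ is an injection of its vertices into $\Z_n$ that maps each edge to some $E_i$. Thus $F\subset C_\sigma$ if and only if $\sigma^{-1}$ extends an embedding of $F$.

\begin{lemma}\label{embed}
With $L=4r(2r)!$, the number of embeddings of $F$ is at most
\[L^a\lambda^{|F|}\min\{m^{\max\{c,1\}},\ m\,c!\,2^{m-|F|}\}.\]
The image of each is a union of at most $a$ intervals.
\end{lemma}
\begin{proof}
Cut $F$ at its wide gaps or, if there are none, at one arbitrary place between runs. This gives $\max\{c,1\}\le a$ connected, vertex-disjoint pieces, and the image of each piece is an interval.

We first count the possible maps on edges. A run is mapped to consecutive sets $E_i$, so its image is determined by the image of its first edge and a direction. Within a piece, the first edge of each later run meets the last edge of the previous run, so it has at most $2r$ possible images. Thus there are at most $(4r)^a$ ways to specify the maps on all the pieces, each up to rotation.

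There are at most $m^{\max\{c,1\}}$ choices for the rotations. Alternatively, they are determined by the rotation of the first piece, the cyclic order of the pieces, and the numbers of unused sets $E_i$ between consecutive pieces. These numbers are positive and sum to at most $m-|F|$, which leaves at most $m\,c!\,2^{m-|F|}$ choices.

Given the map on edges, the map on the vertices of a run with $h$ edges is determined up to a permutation preserving each of these edges. Such a permutation preserves the union of the first and last edges. For any other vertex of the run, all the edges of $C$ containing it belong to the run, so it stays in its subblock. These vertices lie in at most $h$ blocks, so there are at most $(2r)!\lambda^h$ such permutations.
\end{proof}

\begin{lemma}\label{sum}
Let $\sigma$ be a random element of $S(H)$ and let $\nu$ be the law of $C_\sigma$. Let $\theta>1$ and $K_0$ be constants, and suppose that $\rho=\Theta(1/n)$, $p\ge\theta^3\lambda\rho^s$ and $b\to\infty$. Suppose that whenever $F$ is a subgraph of a Hamiltonian $\ell$-cycle with $1\le|F|\le b$ and $a$ runs, $\sigma^{-1}$ extends any given embedding of $F$ with probability at most $K_0^a\rho^{v(F)}$. Then conditions \textup{(i)} and \textup{(ii)} of Lemma~\ref{criterion} hold for some constant $K$.
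\end{lemma}
\begin{proof}
If $c\ge1$, then Lemma~\ref{embed} and~\eqref{vF} give
\[\nu[F]\le(K_0L\rho)^a(m\rho)^c(\lambda\rho^s)^{|F|}\le(K_1/n)^a(p/\theta^3)^{|F|}\]
for a constant $K_1$. If $c=0$, the same bound holds with an extra factor $O(n^2)$. In that case $F$ covers $V$, so $|F|\ge n/r$ and this factor is at most $\theta^{|F|}$. In both cases,
\[\nu[F](\theta/p)^{|F|}\le(K_1/n)^a\theta^{-|F|}.\]
This implies (ii). Since $F\subset C$ is determined by the first edges and the lengths of its runs, the sum in (i) is at most $\big(1+K_1/(n(\theta-1))\big)^m=O(1)$.
\end{proof}

It remains to construct a suitable random $\sigma$. For the rest of this section, fix $1\le d<r$ and $\gamma>0$, write $\delta=\dcon$, and assume that
\begin{equation}\label{degree}
\delta_d(H)\ge(\delta+\gamma)\binom{n-d}{r-d}.
\end{equation}
By Proposition~\ref{con}, this includes the hypothesis of Theorem~\ref{main}.

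Call $R\subset V$ \emph{rich} if every $d$-subset of $V$ forms an edge with at least $(\delta+\gamma/2)\binom{|R|}{r-d}$ of the $(r-d)$-subsets of $R$. Fix an integer $T\equiv-\ell\pmod s$ that is large in terms of $r$ and $\gamma$. The next lemma joins paths through a rich set, using random clusters of bounded size as in~\cite{kmp,jls}.

\begin{lemma}\label{join}
Fix $k'\ge\ell$ with $k'\equiv\ell\pmod s$, let $M=\lfloor n/(k'+T)\rfloor$, and fix $T_1,\dots,T_M\in\{T,T+s\}$ with sum $n-Mk'$. Let $P_1,\dots,P_M$ be disjoint $\ell$-paths in $H$ with $k'$ vertices each (an $\ell$-tuple counts as a path with no edges), and suppose that the set $R$ of remaining vertices is rich. Then there is a random $\sigma\in S(H)$ that lists the vertices as $P_1,Q_1,\dots,P_M,Q_M$ with $|Q_i|=T_i$, such that any $h$ given positions of the $Q_i$ receive any $h$ given vertices with probability at most $(15/M)^h$.
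\end{lemma}
\begin{proof}
Let $A_i$ be the last $\ell$ vertices of $P_i$ and $B_i$ the first $\ell$ vertices of $P_{i+1}$, with indices modulo $M$. Assign the vertices of $R$ to the positions of the $Q_i$ by a uniformly random bijection, and let $R_i$ be the set assigned to $Q_i$. Call $R_i$ \emph{bad} if the subgraph induced by $X_i=A_i\cup R_i\cup B_i$ has minimum $d$-degree below $(\delta+\gamma/3)\binom{|X_i|-d}{r-d}$.

Fix $i$ and $x\in R$, and condition on $x\in R_i$. Then $X_i$ consists of $2\ell+1$ fixed vertices and $T_i-1$ vertices sampled in turn without replacement. Select $d$ of the places in this list and condition on the set $D$ occupying them. At least $T-d-1$ sampled vertices remain, and they form a uniformly random subset of $R\setminus(D\cup\{x\})$. As $R$ is rich, the expected number of $(r-d)$-sets among them that form an edge with $D$ is at least $(\delta+2\gamma/5)\binom{|X_i|-d}{r-d}$. Exchanging one vertex changes this number by $O_r(T^{r-d-1})$. By Proposition~\ref{azuma} and a union bound over the at most $(2T)^d$ selections,
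\[\Prob(R_i\text{ is bad}\mid x\in R_i)\le1/(24T).\]
Averaging over $x$ gives the same bound without conditioning.

We may therefore apply Proposition~\ref{lll}, with $\zeta=1/(24T)$, to the patterns that fill some $Q_i$ with a bad set. Condition on no $R_i$ being bad. Since $|X_i|\equiv\ell\pmod s$, Proposition~\ref{ordered} lets us reorder each $R_i$ into a sequence $Q_i$ such that $A_i,Q_i,B_i$ is an $\ell$-path. The resulting $\sigma$ lies in $S(H)$. Finally, $h$ given vertices lie in prescribed sets $R_i$ with conditional probability at most
\[(T+s)^h\eu^h/(|R|)_h\le\big(2T\eu^2/|R|\big)^h\le(15/M)^h,\]
where we used $(x)_h\ge(x/\eu)^h$ and $|R|\ge MT$.
\end{proof}

Suitable $T_i$ always exist, because $n-M(k'+T)$ is a bounded multiple of $s$. When $k'=\ell$, the set $R$ misses at most $\ell n/T$ vertices, so it is rich for every choice of the $P_i$. Taking $h=|R|$, we recover the estimate
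\begin{equation}\label{Nlow}
N\ge(n)_{\ell M}(M/15)^{n-\ell M}=\eu^{-O(n)}n^n
\end{equation}
from~\cite{mps,kmp}.

The next lemma is the heart of the proof. It is a form of vertex spread, a notion due to Pham, Sah, Sawhney and Simkin~\cite{psss}. The spread $O(1/n)$ was obtained in~\cite{kmp}. By paying a constant factor per interval, we obtain $(1+\eps)N^{-1/n}$, and the case $I=\Z_n$ shows that nothing below $N^{-1/n}$ is possible.

\begin{lemma}\label{spread}
For every $\eps>0$, there are a constant $K_0$ and a random $\sigma\in S(H)$ such that, whenever $I\subset\Z_n$ is a union of at most $a$ intervals and $\varphi\colon I\to V$,
\[\Prob(\sigma|_I=\varphi)\le K_0^a\big(\eu^{3\eps}N^{-1/n}\big)^{|I|}.\]
\end{lemma}
\begin{proof}
We may assume that $\eps<1$. Write $N=\eu^{-gn}n^n$, so that $0\le g\le g_0$ for some constant $g_0$, by~\eqref{Nlow}. Let $k$ be a multiple of $s$ that is large in terms of $T$, $g_0$ and $\eps$. Split the positions $1,\dots,n$ into consecutive \emph{windows} of length $k$, the last of which may be shorter.

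View $S(H)\subset V^n$ as a subset of a product with one factor for each window. Proposition~\ref{tree} with $\kappa=1/k$ gives $S'\subset S(H)$ and $y_i\ge0$ with $\sum_iy_i\le(g+\eps)n$. Let $\tau$ be uniform on $S'$. Given the earlier windows, the contents of the $i$-th window are uniform over a set of density $\eu^{-y_i}$. Consequently, $h$ given positions receive given values under $\tau$ with probability at most
\begin{equation}\label{chain}
n^{-h}\exp\Big(\sum_iy_i\Big),
\end{equation}
where the sum is over the windows containing at least one of these positions.

Call a window \emph{light} if it has length $k$ and $y_i\le k^3$. The other windows contain at most $(g_0+1)n/k^2+k$ positions. Put $k'=k-s+t$, so that $k'\equiv\ell\pmod s$ and the first $k'$ positions of each light window carry an $\ell$-path of $H$. Let $M=\lfloor n/(k'+T)\rfloor\ge n/(2k)$. We shall keep $M$ of these paths and release all the other vertices.

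\begin{claim}
There is a set of $M$ light windows such that, for at least half of the $\tau\in S'$, the set $R$ of vertices outside the corresponding $M$ paths is rich.
\end{claim}
\begin{proof}
The size of $R$ is $n-Mk'\ge MT$. The number of positions in light windows, less $kM$, is at least
\begin{equation}\label{R0}
|R|-(s-t)M-(g_0+1)n/k^2-k\ge\big(1-(s+1)/T\big)|R|.
\end{equation}
In particular, there are more than $M$ light windows. Choose $M$ of them uniformly at random.

Fix $\tau\in S'$ and a $d$-set $D$. Let $R_0\subset R$ consist of the vertices in the light windows not chosen, so that $|R_0|$ is bounded below by~\eqref{R0}. By~\eqref{degree}, at least $(\delta+9\gamma/10)\binom n{r-d}$ sets forming an edge with $D$ have their vertices in distinct light windows. Each lies in $R_0$ with probability at least $(1-o(1))(|R_0|/n)^{r-d}$. So the expected number of $(r-d)$-subsets of $R_0$ forming an edge with $D$ is at least $(\delta+3\gamma/4)\binom{|R|}{r-d}$.

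Exchanging one window changes this number by $O(n^{r-d-1})$, while $|R|=\Omega(n)$. By Proposition~\ref{azuma} and a union bound over $D$, the set $R$ is rich with probability $1-o(1)$. The claim follows by averaging over $\tau$.
\end{proof}

Fix such a set of windows, and condition $\tau$ on $R$ being rich. This at most doubles the bound~\eqref{chain}.

We now reorder the chosen windows so as to even out the $y_i$. Let $\bar y$ be the mean of their values $y_i$. List the windows one at a time, choosing one with $y_i\le\bar y$ if the sum of $y_i-\bar y$ so far is nonnegative, and one with $y_i\ge\bar y$ otherwise. This is always possible since the total sum is zero, and all the partial sums lie in $[-k^3,k^3]$. Hence any $h$ cyclically consecutive windows in the list have $\sum y_i\le h\bar y+2k^3$.

Let $P_1,\dots,P_M$ be the paths that $\tau$ places in these windows, in the new order. Given $\tau$, let $\sigma$ be as in Lemma~\ref{join}.

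Write $v=|I|$. An interval of $x$ positions meets at most $x/(k'+T)+2$ of the segments $P_iQ_i$. Since $M\bar y\le(g+\eps)n$, we have $\bar y/(k'+T)\le g+2\eps$. So the sum of the $y_i$ over the paths met by $I$ is at most $(g+2\eps)v+4k^3a$. Also, the number $h$ of positions of $I$ in the $Q_i$ is at most $2T(v/k+2a)$. Combining~\eqref{chain} with Lemma~\ref{join}, we obtain
\[\Prob(\sigma|_I=\varphi)\le2n^{-(v-h)}\eu^{(g+2\eps)v+4k^3a}(30k/n)^h\le K_0^a\big(\eu^{g+3\eps}/n\big)^v,\]
because $(30k)^{2T/k}\le\eu^\eps$. As $\eu^g/n=N^{-1/n}$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We assume only~\eqref{degree}. The $0$-statement follows from Markov's inequality.

For the $1$-statement, by monotonicity we may take $p=(1+\eps)p_H$. Let $\theta=(1+\eps)^{1/4}$ and $\rho=\theta^{1/s}N^{-1/n}$. By~\eqref{pH} and~\eqref{Nlow}, we have $\rho=\Theta(1/n)$, $p\to0$ and $p\ge\theta^3\lambda\rho^s$. Lemma~\ref{spread}, together with the last assertion of Lemma~\ref{embed}, supplies a random $\sigma$ satisfying the hypothesis of Lemma~\ref{sum} with $b=m$. So the law of $C_\sigma$ satisfies conditions (i) and (ii) of Lemma~\ref{criterion}, and (iii) is vacuous. Hence $H_p$ contains a Hamiltonian $\ell$-cycle with high probability.
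\end{proof}

\section{The critical window}\label{window}
In a very dense host, we can apply Lemma~\ref{criterion} to the uniform distribution.

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $B=4L\lambda\eu^{2s}$ and $\beta=1/(2B)$, with $L$ as in Lemma~\ref{embed}. Choose $\gamma\le1/(12r^2)$ so small that $\eu^{8r\gamma}\beta^{\beta/(1-\beta)}<1$.

Consider a uniformly random bijection $\Z_n\to V$ and the patterns that map some $E_i$ onto a non-edge of $H$. For each position and each vertex, the expected number of matched patterns involving it is at most $r\gamma$. By Proposition~\ref{lll}, we have $N\ge\eu^{-4r\gamma n}n!$, and a uniformly random $\sigma\in S(H)$ matches any pattern of size $v$ with probability at most $\eu^{8r\gamma v}/(n)_v$.

Let $\mu=\Psi(H)p^m$. By Harris's inequality, $H_p$ contains no Hamiltonian $\ell$-cycle with probability at least $(1-p^m)^{\Psi(H)}$, which is bounded away from $0$ along any subsequence on which $\mu$ is bounded. So suppose that $\mu\to\infty$. By monotonicity we may assume that $\mu\le n$. Then $p\sim p_H$, and~\eqref{pH} gives
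\[\lambda(\eu/n)^s(1-o(1))\le p\le\lambda\eu^{2s}n^{-s}.\]
We verify the hypotheses of Lemma~\ref{criterion} for the law $\nu$ of $C_\sigma$, with $b=\lfloor(1-\beta)m\rfloor$.

By Stirling's formula, $\rho_0=((n)_{sb})^{-1/(sb)}\sim\beta^{\beta/(1-\beta)}\eu/n$. Let $F$ have $a$ runs and $1\le|F|\le b$, and put $v=v(F)$. Since $((n)_h)^{1/h}$ decreases with $h$, we have
\[\frac1{(n)_v}=\frac1{(n)_{s|F|}\,(n-s|F|)_{v-s|F|}}\le\rho_0^{s|F|}\Big(\frac\eu{\beta n}\Big)^{v-s|F|}\le K_0^a\rho_0^v\]
for a constant $K_0$, by~\eqref{vF}. With $\rho=\eu^{8r\gamma}\rho_0$, our choice of $\gamma$ ensures that $p\ge\theta^3\lambda\rho^s$ for some constant $\theta>1$. So Lemma~\ref{sum} gives (i) and (ii).

For (iii), fix a Hamiltonian $\ell$-cycle $C$, and let $F\subset C$ have $a$ runs, $c$ wide gaps and $m-j$ edges, where $1\le j\le\beta m$. By~\eqref{vF}, we have $n-v(F)\le sj-a-c$. Lemma~\ref{embed} then shows that the number of Hamiltonian $\ell$-cycles on $V$ containing $F$ is at most
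\[\frac{L^a\lambda^{m-j}m\,c!\,2^j\,(n-v(F))!}{2m\lambda^m}\le(2L)^j(sj-a)!\le(2L)^j(\beta n)^{sj-a}.\]
Choosing where the gaps start and how long they are, we see that there are at most $2^jn^a/a!$ such $F$ for given $a\le j$. Therefore
\[\sum_{C':\,|C\cap C'|>b}p^{m-|C\cap C'|}\le1+\sum_{a\ge1}\sum_{j\ge a}\frac{B^j\beta^{j-a}}{a!}\le1+2\eu^B.\]
It follows that $\E[p^{-J}\one_{J>b}]\le(1+2\eu^B)/\mu\to0$, and Lemma~\ref{criterion} completes the proof.
\end{proof}

For Theorem~\ref{counter}, we construct a host in which almost every Hamiltonian cycle contains a long path inside a small clique, while the random subhypergraph has no such path.

\begin{proof}[Proof of Theorem~\ref{counter}]
Here $s=2$, $\lambda=1$ and $\delta_{5,3}=1/6$. Let $\kappa>0$ be a constant that is small in terms of $c$. Take disjoint sets $A,U\subset V$ with
\[|A|=\alpha=\lceil(1+\kappa^9)m/3\rceil\qquad\text{and}\qquad|U|=\lfloor\kappa^3(n-\alpha)\rfloor,\]
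and let $H$ consist of all $5$-sets that meet $A$ or lie inside $U$. Then $\delta_4(H)\ge\alpha\ge(1+\kappa^9)n/6$. Put $D=3\alpha-m$, so that $D=\kappa^9m+O(1)$.

The \emph{trace} of $\sigma\in S(H)$ is the set $W=\sigma^{-1}(A)$. Call $E_i$ \emph{bare} if it misses $W$; the bare sets must be mapped into $U$. If there are $x$ bare sets forming $y$ runs, then they cover $f=2x+3y$ positions. So the number of $\sigma$ with trace $W$ is $\alpha!(n-\alpha)!$ times the \emph{weight}
\[\omega(W)=(|U|)_f/(n-\alpha)_f\le\kappa^{3f}.\]

We describe $W$ by a starting element and the $\alpha$ \emph{steps} from each element to the next. For a step from $j$ to $j'$, let $u$ be the number of bare sets between $j$ and $j'$, and define its \emph{deficit} to be $3$ minus the number of sets $E_i$ containing $j'$ but not $j$. Deficits are nonnegative, and they sum to $3\alpha-(m-x)=x+D$. Given $j$, there are at most six steps with $u=0$, exactly one of which has deficit $0$, and there are two steps for each $u\ge1$.

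\begin{claim}\label{traces}
The total weight of all traces is at least $\exp(\kappa^6m/100)$, while the traces with $x\le2y+\kappa^9m$ have total weight at most $\exp(5\kappa^7m)$.
\end{claim}
\begin{proof}
Let $x_0=\lfloor\kappa^6m/100\rfloor$. Start at position $1$, take a step of length $6+2x_0$, and then take $\alpha-1$ steps, of which $x_0+D$ have length $4$ and the rest have length $6$. The lengths add up to $n$, and the resulting trace has $x=x_0$ and $y=1$. These traces have total weight at least
\[\binom{\alpha-1}{x_0+D}\Big(\frac{\kappa^3}2\Big)^{2x_0+3}\ge\Big(\frac{33}{\kappa^6}\Big)^{x_0}\Big(\frac{\kappa^3}2\Big)^{2x_0+3}\ge\exp(\kappa^6m/100).\]

For the second assertion, put $z=\kappa^7$ and $w=2/\kappa$. Multiply the weight of each trace in question by $w^{2y+\kappa^9m-x}\ge1$, and by $z^{-x-D}$ times $z$ to the power of the total deficit, a factor equal to $1$. Summing one step at a time, we bound the total weight by
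\[nw^{\kappa^9m}z^{-D}\Big(1+5z+2\kappa^9w^2\sum_{u\ge1}\Big(\frac{\kappa^6}{wz}\Big)^u\Big)^\alpha=nw^{\kappa^9m}z^{-D}(1+13\kappa^7)^\alpha,\]
which is at most $\exp(5\kappa^7m)$ for small $\kappa$ and large $n$.
\end{proof}

Let $k=\lceil\log n/\log(1/\kappa)\rceil$. We next show that very few traces have all their runs of bare sets of length at most $k$. By Claim~\ref{traces}, those with $x\le2y+\kappa^9m$ carry a proportion $\eu^{-\Omega(n)}$ of the weight, so consider the others.

Each trace has exactly $\alpha$ descriptions. Group the descriptions according to the starting element and the sequence obtained by shortening each step with $u\ge1$ by $2(u-1)$. Within a group, $x$, $y$ and the weight are constant, and the values $u-1$ of these $y$ steps range over all sequences of nonnegative integers with sum $x-y$. A uniformly random such sequence is distributed as $y$ independent geometric variables with ratio $\varrho=(x-y)/x\ge1/2$, conditioned on having sum $x-y$. The conditioning event has probability
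\[\frac yx\binom xy\varrho^{x-y}(1-\varrho)^y\ge\frac1{x(x+1)}\ge n^{-2}.\]
All the runs can have length at most $k$ only if $y\ge x/k\ge\kappa^9m/k$. In that case, the proportion of the group for which this happens is at most
\[n^2(1-\varrho^k)^y\le n^2\exp(-2^{-k}\kappa^9m/k)\le\exp(-n^{1-c/2}),\]
provided that $\kappa$ is small.

Thus all but a proportion $2\exp(-n^{1-c/2})$ of the Hamiltonian $3$-cycles of $H$ contain a $3$-path with $k$ edges inside $U$. For $p=(1+n^{-c})p_H$ we have $\Psi(H)p^m\le\exp(n^{1-c})$, so with high probability none of the exceptional cycles survives in $H_p$.

On the other hand, Claim~\ref{traces} gives $N\ge\alpha!(n-\alpha)!\ge2^{-n}n!$, so $p\le30/n^2$ by~\eqref{pH}. The expected number of $3$-paths with $k$ edges in $H_p[U]$ is then at most
\[|U|^{2k+3}p^k\le n^3(30\kappa^6)^k\le n^3\kappa^{4k}\le1/n.\]
So with high probability, none of the other cycles survives either.
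\end{proof}

\section{Conclusion}\label{conc}
We close with two questions that we have not been able to settle.

The first concerns the error term in Theorem~\ref{main}. Theorem~\ref{counter} excludes a polynomial error with a fixed exponent, but it leaves room for an exponent depending on $\gamma$. Our argument does not give this.

\begin{conjecture}
For all $r>\ell>1$ and $\gamma>0$, there is $c>0$ such that if $\delta_{r-1}(H)\ge(\delta_{r,\ell}+\gamma)n$ and $p\ge(1+n^{-c})p_H$, then $H_p$ contains a Hamiltonian $\ell$-cycle with high probability.
\end{conjecture}

The second concerns degree conditions that force Hamiltonicity but not Hamiltonian connectivity. For $(r,\ell)=(3,2)$, the Dirac threshold for vertex degree is $5/9$, by a theorem of Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi~\cite{rrrss}, and above it the threshold for $H_p$ has order $1/n$ in the sense of~\cite{jls}. Here, however, $p_H$ can be wrong by a constant factor, so~\eqref{degree} cannot be weakened to the Dirac threshold for every $d$.

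To see this, let $\gamma$ be small, let $X\subset V$ have size $\lfloor(1/3-\gamma)n\rfloor$, and let $H'$ consist of the triples that do not have exactly two vertices in $X$. Then $\delta_1(H')\ge(5/9+\gamma/2)\binom{n-1}2$. In a Hamiltonian $2$-cycle of $H'$, the vertices of $X$ are at least three places apart, which leaves $\exp(O(\gamma\log(1/\gamma))n)$ choices for their set of positions. Form $H$ by adding two disjoint missing triples. A cycle can use these to enter and leave a path through half of $X$, and then there are at least $\eu^{n/6}$ choices for the positions of the other half. Hence $\Psi(H)\ge\eu^{n/10}\Psi(H')$. Yet $H_p=H'_p$ with high probability when $p=O(1/n)$. It would be interesting to determine the sharp threshold for hosts of this kind.

\end{document}
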